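\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\sub}{\subseteq}
\newcommand{\Vdef}{$\bigvee$-definable }

\title[Definable quotients by descent]{Definable quotients of locally definable abelian groups, by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C64, 03C68, 22B99}
\keywords{O-minimality, locally definable groups, generic sets, lattices}

\begin{document}

\begin{abstract}
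Eleftheriou and Peterzil proved that a connected, definably generated abelian group $\CU$ in an o-minimal expansion of an ordered group has a definable generic subset exactly when it covers a definable group, and exactly when $\CU^{00}$ exists. We give a short proof, in which the kernel of the covering is found by an elementary descent and $\CU^{00}$ is then written down explicitly.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the main results of Eleftheriou and Peterzil \cite[Theorems 3.9 and 3.10]{EP}. The central problem there is to pass from a generic subset of an abelian group $\CU$ to a discrete subgroup with definable quotient. In \cite{EP} this is done by proving that $\CU^{00}$ exists, determining $\CU/\CU^{00}$, and lifting a lattice from that group. We proceed in the opposite order. The lattice can be found directly, and once it is available $\CU^{00}$ is given by a formula.

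We first fix the terminology, and then state the theorems and compare the two proofs.\medskip

\emph{Throughout, $\CM$ is a $\kappa$-saturated o-minimal expansion of an ordered group, for a sufficiently large regular $\kappa$. ``Small'' and ``of bounded index'' refer to cardinalities below $\kappa$. All groups are abelian.}

\subsection{\Vdef groups}

A group $\langle\CU,+\rangle$ is \emph{$\bigvee$-definable} if it is a small directed union of definable subsets of some $M^n$, on each of which addition is definable. We constantly use saturation in the following form: a cover of a definable set by a small family of definable sets has a finite subcover. In particular, sums and differences of definable subsets of $\CU$ are definable.

We say that $\CU$ is \emph{definably generated} if some definable subset generates it. A definable $X\sub\CU$ is \emph{generic} if $X+A=\CU$ for a small set $A$. A homomorphism is \emph{$\bigvee$-definable} if it is definable on each definable set. The quotient $\CU/\Gamma$ is \emph{definable} if $\Gamma$ is the kernel of a \Vdef homomorphism onto a definable group.

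\subsection{Connectedness}

Let $\dim\CU$ be the largest dimension of a definable subset of $\CU$. The group $\CU$ carries a group topology with a small atlas of definable charts onto open subsets of $M^{\dim\CU}$ (see \cite{BaOt}). Thus definable subsets of full dimension have non-empty interior. A subset of $\CU$ is \emph{compatible} if it meets each definable set in a definable set, and $\CU$ is \emph{connected} if its only compatible clopen subsets are $\emptyset$ and $\CU$. A definable $C\sub\CU$ is \emph{definably compact} if every definable curve in $C$ has limits in $C$ at its endpoints.

\subsection{The logic topology}

A \emph{type-definable} subset of $\CU$ is a small intersection of definable subsets of $\CU$; in particular, it lies in a definable subset. We say that \emph{$\CU^{00}$ exists} if among the type-definable subgroups of bounded index there is a least one, $\CU^{00}$. A subset of $\CU/\CU^{00}$ is closed in the \emph{logic topology} if its preimage meets each definable subset of $\CU$ in a type-definable set. Two standard consequences of saturation will be used: definable sets have compact image in $\CU/\CU^{00}$, and definable maps preserve type-definability.

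\subsection{Results}

We prove the following two statements, which are Theorems 3.10 and 3.9 of \cite{EP}, respectively. The first is stated in \cite{EP} for connected $\CU$, an assumption we do not need. We write $\T$ for $\R/\Z$.\medskip

\noindent\textbf{Theorem \ref{quotient}.} \emph{Suppose that a \Vdef abelian group $\CU$ equals $X+\Lambda$, with $X$ definable and $\Lambda$ a finitely generated subgroup. Then $\CU/\Gamma$ is definable for some subgroup $\Gamma$ of $\Lambda$. This quotient is definably compact whenever $\CU$ has a definably compact generating set.}\medskip

\noindent\textbf{Theorem \ref{main}.} \emph{For a connected, definably generated abelian group $\CU$, the following are equivalent.}
\begin{enumerate}
\item[(i)] \emph{Some definable subset of $\CU$ is generic.}
\item[(ii)] \emph{$\CU^{00}$ exists.}
\item[(iii)] \emph{$\CU^{00}$ exists, and $\CU/\CU^{00}\simeq\R^k\times\T^r$ as topological groups, for some $k,r\in\N$.}
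\item[(iv)] \emph{Some \Vdef homomorphism maps $\CU$ onto a definable group of dimension $\dim\CU$.}
\end{enumerate}
\emph{If these hold and $\CU$ has a definably compact generating set, then $k+r=\dim\CU$.}\medskip

The proof in \cite{EP} reduces to groups generated by a definably compact set, and adapts Dolich's work on forking to show that their non-generic sets form an ideal. It then obtains $\CU^{00}$ from a stabilizer theorem for NIP structures. It also uses the Trichotomy Theorem, the divisibility and torsion-freeness of $\CU^{00}$, and the structure theorem for compactly generated locally compact abelian groups. Here these steps are replaced by two elementary lemmas, \ref{descent} and \ref{hom}.

No result of \cite{EP} is assumed. Beyond basic o-minimality and basic Lie theory, we quote only the earlier theorem on $G/G^{00}$ for \emph{definable} groups $G$ (Fact \ref{pillay}), which is an input of \cite{EP} as well. It plays no part in Theorem \ref{quotient} or in the equivalence of (i) and (iv).

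\subsection{Related work}

The theorems of \cite{EP} are applied in \cite{EP2,BEM,BEP}. Berarducci, Edmundo and Mamino \cite{BEM} also construct discrete subgroups directly, in expansions of fields. They start from a convexity hypothesis instead of a generic set, and bound the rank by homological methods.

Our two lemmas adapt classical ideas. Lemma \ref{descent} is an analogue of the fact that a compactly generated locally compact abelian group has a discrete cocompact subgroup $\Z^k$ \cite[2.4.2]{Rudin}. Its descent step is the argument behind the one-dimensional case of Schreiber's theorem on approximate subgroups of $\R^d$; see Fish \cite[Proposition 3.1]{Fish}. Lemma \ref{hom} uses Hyers' method \cite{Hyers} for correcting an almost additive map; such maps are studied in a model-theoretic setting by Hrushovski \cite{Hr}. The routine steps, namely Lemma \ref{domain} and the deductions in the proof of Theorem \ref{main}, follow \cite{EP}. So does the idea of computing $k+r$ by comparison with $G/G^{00}$.

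\section{Lattices and definable quotients}\label{sec-lattice}

\emph{In this section, $\CU$ is any \Vdef abelian group.}

\begin{defn}
A small subgroup $\Gamma\leqslant\CU$ is \emph{cobounded} if $Y+\Gamma=\CU$ for some definable $Y\sub\CU$. It is a \emph{lattice} if, in addition, it meets every definable subset of $\CU$ in a finite set.
\end{defn}

The main observation is that a free cobounded subgroup of least rank is automatically a lattice. Its proof uses saturation but not o-minimality.

\begin{lemma}\label{descent}
Every finitely generated cobounded subgroup $\Lambda\leqslant\CU$ contains a lattice isomorphic to $\Z^k$, for some $k\geq0$.
\end{lemma}

\begin{proof}
A subgroup of finite index in $\Lambda$ is still cobounded, since we may replace $Y$ by a finite union of its translates. So $\Lambda$ has free abelian cobounded subgroups. Let $\Gamma\simeq\Z^k$ be one of least rank.

Suppose that $Y\cap\Gamma$ is infinite for some definable $Y\sub\CU$. Enlarging $Y$, we may assume that $Y=-Y$ and $Y+\Gamma=\CU$. By saturation,
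\[
Y+Y\sub Y+F\quad\text{for some finite }F\sub\Gamma.
\]
As $Y\cap\Gamma$ is infinite and symmetric, there are a coordinate projection $p:\Gamma\to\Z$ and an element $\gamma\in Y\cap\Gamma$ such that
\[
m:=p(\gamma)>|p(f)|\quad\text{for all }f\in F.
\]

Given $u\in\CU$, write $u=y+\lambda$ with $y\in Y$, $\lambda\in\Gamma$ and $|p(\lambda)|$ as small as possible. We claim that $|p(\lambda)|<m$. If not, then after changing the signs of $u,y,\lambda$ if necessary, we have $p(\lambda)\geq m$. Write $y+\gamma=y'+f$ with $y'\in Y$ and $f\in F$. Then
\[
u=y'+\lambda',\quad\text{where }\lambda'=\lambda-(\gamma-f)\in\Gamma.
\]
Since $0<p(\gamma-f)<2m\leq 2p(\lambda)$, we get $|p(\lambda')|<p(\lambda)$, against the choice of $\lambda$. This proves the claim.

Choose $e\in\Gamma$ with $p(e)=1$. By the claim,
\[
\CU=\bigl(Y+\{je:|j|<m\}\bigr)+\ker p.
\]
Thus $\ker p\simeq\Z^{k-1}$ is cobounded, contradicting the minimality of $k$.
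\end{proof}

\begin{lemma}\label{domain}
Let $\Gamma$ be a lattice in $\CU$. Then the cosets of $\Gamma$ have a definable set of representatives, and $\CU/\Gamma$ is definable, of dimension $\dim\CU$. If $\CU$ has a definably compact generating set, then $\CU/\Gamma$ is definably compact.
\end{lemma}

\begin{proof}
Take a definable $Y$ with $Y+\Gamma=\CU$. Congruence modulo $\Gamma$ is definable on $Y$, because $(Y-Y)\cap\Gamma$ is finite. By definable choice \cite[Chapter 6, (1.2)]{vdD}, it has a definable set of representatives $D$. For $u\in\CU$, let $\phi(u)$ be the element of $D$ congruent to $u$.

Every definable $Z\sub\CU$ is covered by finitely many sets $D+\gamma$ with $\gamma\in\Gamma$, and $\phi(u)=u-\gamma$ on $D+\gamma$. Hence $\phi$ is definable on $Z$, and $\dim Z\leq\dim D$. So the operation $(x,y)\mapsto\phi(x+y)$ makes $D$ a definable group $G$ of dimension $\dim\CU$, and $\phi:\CU\to G$ is a surjective \Vdef homomorphism with kernel $\Gamma$. By cell decomposition $\phi$ is continuous at some point, and hence everywhere, for the group topologies.

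Now let $C$ be a definably compact generating set. We may assume that $0\in C=-C$. By saturation, $D$ lies in the sum of $n$ copies of $C$, for some $n$. By definable choice, each definable curve in $G$ has the form $t\mapsto\phi(\sigma_1(t)+\dots+\sigma_n(t))$ for definable curves $\sigma_i$ in $C$. The $\sigma_i$ have limits at their endpoints, so the given curve does too.
\end{proof}

\begin{theorem}\label{quotient}
Suppose that a \Vdef abelian group $\CU$ equals $X+\Lambda$, with $X$ definable and $\Lambda$ a finitely generated subgroup. Then $\CU/\Gamma$ is definable for some subgroup $\Gamma$ of $\Lambda$. This quotient is definably compact whenever $\CU$ has a definably compact generating set.
\end{theorem}

\begin{proof}
Apply Lemma \ref{domain} to the lattice given by Lemma \ref{descent}.
\end{proof}

\section{Lattices, genericity and $\CU^{00}$}\label{sec-00}

We recall what is known for definable groups, under the name of Pillay's conjecture. Part (1) is \cite[Theorem 1.1]{BOPP}. Part (2) was proved in \cite{HPP} for expansions of fields, and in \cite{ElSt,Pet} for the other expansions of ordered groups. We need (2) only for the equality $k+r=\dim\CU$; see also Remark \ref{rem}.

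\begin{fact}\label{pillay}
Let $G$ be a definable group.
\begin{enumerate}
\item $G^{00}$ exists, and $G/G^{00}$ is a compact Lie group in the logic topology.
\item If $G$ is definably compact, this Lie group has dimension $\dim G$.
\end{enumerate}
\end{fact}

To get from $\CU/\Gamma$ back to $\CU$, we extend the coordinates on $\Gamma$ to real-valued coordinates on the whole group.

\begin{lemma}\label{hom}
Let $\Gamma$ be a lattice in a \Vdef abelian group $\CU$, and suppose that $\Gamma$ is identified with $\Z^k$. There is a homomorphism $h:\CU\to\R^k$ such that
\begin{enumerate}
\item[(a)] $h$ is the identity on $\Gamma$;
\item[(b)] $h(Z)$ is a bounded subset of $\R^k$, for every definable $Z\sub\CU$;
\item[(c)] $h^{-1}(C)$ is type-definable, for every compact $C\sub\R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a definable set of coset representatives, and define the ``integer part'' $q:\CU\to\Gamma=\Z^k$ by $u-q(u)\in D$. On each definable set, $q$ takes finitely many values and has definable fibers. Moreover, $q(u+v)-q(u)-q(v)$ always lies in the finite set $(D+D-D)\cap\Gamma$. So for some constant $c$,
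\[
\|q(u+v)-q(u)-q(v)\|\leq c\quad\text{for all }u,v\in\CU.
\]
Put $q_n(u)=2^{-n}q(2^nu)\in\R^k$. Then $\|q_{n+1}(u)-q_n(u)\|\leq2^{-n-1}c$, so the $q_n$ converge to a map $h$ with
\begin{equation}\label{approx}
\|h(u)-q_n(u)\|\leq2^{-n}c\quad\text{for all }u\in\CU,\ n\geq0.
\end{equation}
Since $q_n$ is additive up to an error of $2^{-n}c$, the map $h$ is a homomorphism. For $\gamma\in\Gamma$ we have $q(\gamma)=\gamma+q(0)$, which gives (a). The case $n=0$ of \eqref{approx} gives (b). For compact $C$, \eqref{approx} shows that
\[
h^{-1}(C)=\bigcap_{n\geq0}Z_n,\quad\text{where }Z_n=\{u\in\CU:\operatorname{dist}(q_n(u),C)\leq2^{-n}c\}.
\]
The set $Z_0$ is a finite union of translates of $D$. On it each $q_n$ takes finitely many values and has definable fibers, so each $Z_0\cap Z_n$ is definable. This gives (c).
\end{proof}

\begin{prop}\label{structure}
Let $\CU$ be a connected \Vdef abelian group, and $\phi:\CU\to G$ a \Vdef homomorphism onto a definable group, whose kernel is a lattice $\Gamma\simeq\Z^k$. With $h$ as in Lemma \ref{hom}, $\CU^{00}$ exists and
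\[
\CU^{00}=\ker h\cap\phi^{-1}(G^{00}).
\]
Moreover, $\CU/\CU^{00}\simeq\R^k\times\T^r$ as topological groups, where $k+r=\dim G/G^{00}$.
\end{prop}

\begin{proof}
Let $K$ be the compact Lie group $G/G^{00}$, and consider the homomorphism
\[
\rho:\CU\to\R^k\times K,\qquad\rho(u)=\bigl(h(u),\,\phi(u)+G^{00}\bigr).
\]
Let $N=\ker h\cap\phi^{-1}(G^{00})$ be its kernel and $L$ its image.\smallskip

\noindent\emph{Step 1: $N=\CU^{00}$.} The group $N$ is type-definable by (c), and has bounded index because $L$ is small. If $H\leqslant\CU$ is type-definable of bounded index, then so is $\phi(H\cap N)$ in $G$. Therefore
\[
G^{00}\sub\phi(H\cap N)\sub\phi(N)\sub G^{00}.
\]
By (a), $\phi$ is injective on $N$, so $H\cap N=N$. Hence $N=\CU^{00}$, and $\phi(N)=G^{00}$.\smallskip

\noindent\emph{Step 2: $L$ is closed, and $\CU/N\simeq L$ as topological groups.} Let $\bar\rho:\CU/N\to\R^k\times K$ be the induced injection. Its first coordinate is continuous by (b) and (c). Its second is continuous because $\phi$ is definable on definable sets. If $C\sub\R^k\times K$ is compact, then $\rho^{-1}(C)$ lies in a definable set by (c), so the closed set $\bar\rho^{-1}(C)$ is compact. Thus $\bar\rho$ is a proper continuous injection into a locally compact Hausdorff space, and so it is a closed embedding. In particular, $L$ is an abelian Lie group.\smallskip

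\noindent\emph{Step 3: $L$ is connected.} Its identity component $L^0$ is clopen in $L$. Let $\CV=\rho^{-1}(L^0)$. For definable $Z\sub\CU$, both $Z\cap\CV$ and $Z\setminus\CV$ are type-definable, hence definable. So $\CV$ is a compatible subgroup of bounded index. By saturation, a definable set of full dimension is covered by finitely many cosets of $\CV$, and one of these must have interior. Hence $\CV$ is clopen, and $\CV=\CU$ by connectedness.\smallskip

\noindent\emph{Step 4: the dimensions.} Being a connected abelian Lie group, $L$ is isomorphic to some $\R^a\times\T^r$. The projection $L\to\R^k$ is a continuous homomorphism, so it vanishes on $\T^r$ and is linear on $\R^a$. Its kernel is compact and its image contains $\Z^k$, so $a=k$. The projection $L\to K$ is onto, and its kernel
\[
\rho\bigl(\phi^{-1}(G^{00})\bigr)=\rho(N+\Gamma)=\Z^k\times\{0\}
\]
is discrete. Hence $k+r=\dim L=\dim K$.
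\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For a connected, definably generated abelian group $\CU$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some definable subset of $\CU$ is generic.
\item[(ii)] $\CU^{00}$ exists.
\item[(iii)] $\CU^{00}$ exists, and $\CU/\CU^{00}\simeq\R^k\times\T^r$ as topological groups, for some $k,r\in\N$.
\item[(iv)] Some \Vdef homomorphism maps $\CU$ onto a definable group of dimension $\dim\CU$.
\end{enumerate}
If these hold and $\CU$ has a definably compact generating set, then $k+r=\dim\CU$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii) and (iv). Let $Y=-Y$ be a definable generating set which contains a generic set. By saturation, $Y+Y\sub Y+F$ for some finite $F\sub\CU$. Let $\Lambda$ be the group generated by $F$. The set $Y+\Lambda$ is symmetric, is closed under addition and contains $Y$, so it equals $\CU$. Lemma \ref{descent} now gives a lattice $\Gamma\simeq\Z^k$. Lemma \ref{domain} gives (iv), with $G=\CU/\Gamma$, and Proposition \ref{structure} gives (iii).

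If $\CU$ has a definably compact generating set, then $G$ is definably compact by Lemma \ref{domain}. In that case Proposition \ref{structure} and Fact \ref{pillay}(2) yield the last clause:
\[
k+r=\dim G/G^{00}=\dim G=\dim\CU.
\]

(iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). The first implication is trivial. For the second, $\CU^{00}$ lies in a definable subset of $\CU$, which is generic because $\CU^{00}$ has bounded index.

(iv) $\Rightarrow$ (i). Let $\phi:\CU\to G$ be as in (iv). By saturation and definable choice, $\phi$ maps some definable $D\sub\CU$ bijectively onto $G$. For definable $Z\sub\CU$, addition is injective on the definable set $D\times(Z\cap\ker\phi)$. Since $\dim D=\dim\CU$, the set $Z\cap\ker\phi$ must be finite. So $\ker\phi$ is small, and $D+\ker\phi=\CU$ shows that $D$ is generic.
\end{proof}

We close by noting that the NIP arguments are not needed even indirectly, through Fact \ref{pillay}(2).

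\begin{remark}\label{rem}
We used Fact \ref{pillay}(2) for a definably connected, definably compact abelian group $G$, say of dimension $n$. This case follows from Proposition \ref{structure} and the following results. First, $\pi_1(G)\simeq\Z^n$ and the $2$-torsion subgroup $G[2]$ has $2^n$ elements (\cite{EO} over fields, \cite[Theorem 1.1]{EMPRT} in general). Second, the universal cover of $G$ is a connected \Vdef abelian group, which maps onto $G$ by a \Vdef homomorphism with kernel $\pi_1(G)$ \cite{EE}. Third, $G^{00}$ is divisible \cite{BOPP}.

Indeed, let $l=\dim G/G^{00}$. The kernel of the universal covering is a lattice, by saturation, so Proposition \ref{structure} gives $n\leq l$. Conversely, $G/G^{00}$ has at least $2^l$ elements killed by $2$, and each lifts to $G[2]$ because $G^{00}$ is divisible. Hence $l\leq n$.
\end{remark}

\end{document}
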